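\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Eig}{\mathcal{E}}
\newcommand{\mm}{\mathrm{m}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On the $A$--polynomials of fibred knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marc Schilder conjectured that the $A$--polynomial of a knot has logarithmic Mahler measure zero precisely when the knot has simplicial volume zero. This paper proves the conjecture for all fibred knots, and more generally for all knots whose companions of winding number zero are graph knots. A second argument proves it for Whitehead doubles of arbitrary knots. The general case is not settled. As an application, we show that the $A$--polynomial and knot Floer homology together detect every algebraic knot. This extends a theorem of Yi Ni and Xingru Zhang on torus knots.
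\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper continues work of Ni and Zhang~\cite{NZ} and of Schilder~\cite{Schilder} on the $A$--polynomials of satellite knots. Let $K$ be a knot in $S^3$ with exterior $E_K$, and let $A_K\in\Z[M,L]$ be its $A$--polynomial~\cite{CCGLS}. Write $\mm(A_K)$ for the logarithmic Mahler measure, that is, the mean of $\log|A_K|$ over the unit torus. One calls $K$ a \textbf{graph knot} if no JSJ piece of $E_K$ is hyperbolic or, equivalently, if $E_K$ has simplicial volume zero.

Dunfield and Garoufalidis~\cite{DG} and Boyer and Zhang~\cite{BZ} show that $A_K$ detects the unknot. Baldwin and Sivek~\cite{BS} show that a version of it recognises whether $K$ is a torus knot. Schilder proves that $\mm(A_K)=0$ for every graph knot, and conjectures the converse~\cite[Corollary 1.3 and Conjecture 1.4]{Schilder}. He verifies it for hyperbolic knots and for their satellites of non-zero winding number. He also computes the $A$--polynomials of winding number zero satellites of graph knots in terms of those of twisted patterns. Our first result settles the conjecture for fibred knots.

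\begin{theorem}
\label{thm:fibred}
The following are equivalent for a fibred knot $K$ in $S^3$.
\begin{enumerate}
\item $K$ is a graph knot.
\item $\mm(A_K)=0$.
\item Every irreducible factor of $A_K$ over $\C$ is a binomial.
\end{enumerate}
\end{theorem}

Thus the $A$--polynomial of a fibred knot decides whether the monodromy has a pseudo-Anosov piece. Fibredness enters only through winding numbers. Each JSJ torus of $E_K$ cuts off the exterior of a knot $J$, which we call a \textbf{companion} of $K$. Its \textbf{winding number} is the integer $w\ge 0$ for which $H_1(E_J)$ has image $wH_1(E_K)$.

\begin{theorem}
\label{thm:main}
Suppose every companion of $K$ of winding number zero is a graph knot. Then the three statements in Theorem~\ref{thm:fibred} are equivalent.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:fibred}]
If $J$ is a companion of winding number zero, then the commutator subgroup of $\pi_1(E_K)$ contains $\pi_1(\partial E_J)\cong\Z^2$. For a fibred knot this subgroup is free. So there is no such companion, and Theorem~\ref{thm:main} applies.
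\end{proof}

Theorem~\ref{thm:main} also covers every knot in which no hyperbolic piece separates another from $\partial E_K$, and in particular every knot with one hyperbolic piece (see Section~\ref{sec:jsj}). The proof is given in Section~\ref{sec:hyperbolic}. As far as representations are concerned, the exterior of a non-trivial graph knot can imitate two Dehn fillings whose slopes are at distance at least six. By a theorem of Gordon, one of the two preserves hyperbolicity. Repeating this choice at each companion leads to a one-cusped hyperbolic manifold, and its canonical curve supplies a factor of $A_K$.

Ni and Zhang~\cite{NZ} prove that each torus knot is determined by its $A$--polynomial and its knot Floer homology. We extend this to the \textbf{algebraic knots}, that is, the links of irreducible plane curve singularities.

\begin{theorem}
\label{thm:detect}
Let $J$ be a graph knot. Only finitely many knots have the same $A$--polynomial and the same knot Floer homology as $J$, and all of them are graph knots. If $J$ is an algebraic knot or the mirror image of one, then $J$ is the only such knot.
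\end{theorem}

The simplest knots outside the scope of Theorem~\ref{thm:main} are the Whitehead doubles of hyperbolic knots. In Section~\ref{sec:doubles} we treat a larger family. Let $D(J_1,n_1;J_2,n_2)$ be the boundary of a plumbing of two annuli, where the $i$--th annulus is tied into the knot $J_i$ and has framing $n_i$. Taking $J_2$ trivial and $n_2=\pm1$ gives the twisted Whitehead doubles of $J_1$.

\begin{theorem}
\label{thm:doubles}
Suppose that $J_1$ and $K=D(J_1,n_1;J_2,n_2)$ are non-trivial. Then $\mm(A_K)>0$, and the same holds for every satellite of $K$ of non-zero winding number.
\end{theorem}

Schilder~\cite[Theorems 1.12 and 1.13]{Schilder} computes $A_K$ when $J_1$ is a graph knot and $J_2$ is trivial. Here both knots are arbitrary. We construct representations by matching characters on the two sides of the genus one Seifert surface. The only information needed about $J_1$ and $J_2$ comes from a theorem of Zentner~\cite{Zentner}.

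Theorem~\ref{thm:detect} is proved in Section~\ref{sec:algebraic}. We do not prove Schilder's conjecture for all knots. Section~\ref{sec:remaining} describes the case that is left.

\section{Preliminaries}
\label{sec:prelim}

We fix notation for $A$--polynomials in Section~\ref{sec:apoly}, and then state the known results on JSJ decompositions, Dehn fillings and unitary representations that are used later.

\subsection{Eigenvalues}
\label{sec:apoly}

Let $\mu_K,\lambda_K$ be a meridian and a preferred longitude of $K$. Let $\Eig(K)\subset(\C^*)^2$ be the set of pairs $(M,L)$ that are the eigenvalues of $\rho(\mu_K)$ and $\rho(\lambda_K)$ on a common eigenvector, for some representation $\rho\colon\pi_1(E_K)\to\SL(2,\C)$. This set is constructible, and its Zariski closure has dimension one. The union $V(K)$ of the one-dimensional components of the closure is the zero set of $A_K$ in $(\C^*)^2$; see~\cite{CCGLS}. In particular, $\Eig(K)$ and $V(K)$ differ by finitely many points. We take $A_K$ to be primitive and without repeated factors, and we keep the factor $L-1$.

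A \textbf{coset} is a set of the form $\{M^iL^j=c\}$, where $(i,j)\in\Z^2\setminus\{0\}$ and $c\in\C^*$. We say that $K$ is \textbf{linear} if $\Eig(K)$ lies in a finite union of cosets. This is equivalent to statement (3) of Theorem~\ref{thm:fibred}.

By the theorem of Boyd~\cite{Boyd} and Smyth~\cite{Smyth}, an integer polynomial of logarithmic Mahler measure zero is, up to sign, a monomial times a product of cyclotomic polynomials evaluated at Laurent monomials. Together with \cite[Corollary 1.3]{Schilder}, this gives
\begin{equation}
\label{eq:easy}
K\text{ is a graph knot}\quad\Longrightarrow\quad \mm(A_K)=0\quad\Longrightarrow\quad K\text{ is linear.}
\end{equation}

A representation of $\Z^2$ whose eigenvalue pair is not in $\{\pm1\}^2$ is diagonalisable, so this pair determines it up to conjugacy. Hence representations of the two sides of a separating torus can be \textbf{glued}, after conjugating one of them, whenever they share such a pair on the torus.

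We also use the classical description of pairs $g,h\in\SL(2,\C)$; see~\cite{CS}. One has
\begin{equation}
\label{eq:fricke}
\tr[g,h]=\tr^2g+\tr^2h+\tr^2gh-\tr g\,\tr h\,\tr gh-2.
\end{equation}
If $\tr[g,h]\neq2$, then the triple $(\tr g,\tr h,\tr gh)$ determines the pair up to conjugacy.

\subsection{JSJ decompositions of knot exteriors}
\label{sec:jsj}

The following facts can be found in~\cite{Budney}. Let $K$ be non-trivial. The JSJ piece $N$ containing $\partial E_K$ is the \textbf{root} of $K$. We have
\[
E_K=N\cup E_{J_1}\cup\dots\cup E_{J_k}
\]
for non-trivial knots $J_1,\dots,J_k$, the \textbf{immediate companions} of $K$. The JSJ tori of $E_{J_i}$ are JSJ tori of $E_K$. The root is the exterior of a link $K_0\cup U_1\cup\dots\cup U_k$ in $S^3$ such that $U_1\cup\dots\cup U_k$ is an unlink. Here $\mu_K$ is a meridian of $K_0$, while $\lambda_{J_i}$ is a meridian of $U_i$ and $\mu_{J_i}$ is a longitude of $U_i$. Consequently,
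\begin{equation}
\label{eq:homology}
H_1(N)\text{ has basis }\mu_K,\lambda_{J_1},\dots,\lambda_{J_k},\text{ and each }\mu_{J_i}\text{ is homologous to a multiple of }\mu_K.
\end{equation}

The root is hyperbolic or Seifert fibred. In the second case $K$ is a torus knot, a cable or a connected sum, and all immediate companions have non-zero winding number. Winding numbers multiply along a chain of companions. Hence a companion of winding number zero is always separated from $\partial E_K$ by a hyperbolic piece. It also follows that the graph knots are the knots obtained from the unknot by cabling and connected sum. In a $(p,q)$--cable, $q\ge2$ denotes the winding number.

\subsection{Dehn fillings and canonical curves}

A compact orientable 3--manifold is called hyperbolic if its interior has a complete hyperbolic metric of finite volume. The \textbf{distance} between two slopes on a torus is their geometric intersection number.

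\begin{theorem}[Gordon~\cite{Gordon}]
\label{thm:gordon}
Let $N$ be a hyperbolic 3--manifold with at least two boundary tori. If two slopes on one of these tori both give non-hyperbolic Dehn fillings, then their distance is at most five.
\end{theorem}

Indeed, the filled manifolds have non-empty boundary, so each contains an essential sphere, disc, annulus or torus. The bounds for the resulting ten cases are tabulated in~\cite{GW}. A distance greater than five occurs only for two toroidal fillings, and by~\cite{Gordon} only on four manifolds, each of which has a single cusp.

The next result is due to Thurston. We use it in the form given in \cite[Proposition 1.1.1]{CGLS}.

\begin{theorem}[Thurston]
\label{thm:thurston}
Let $Y$ be a hyperbolic 3--manifold with one boundary torus. The character of a discrete and faithful representation $\pi_1(Y)\to\SL(2,\C)$ lies on an irreducible curve $X_0$ of characters, on which the trace of every non-trivial peripheral element is non-constant.
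\end{theorem}

\subsection{Unitary representations}

Let $P(J)$ be the set of $(\varphi,\psi)\in[0,\pi]\times\mathbb{R}/2\pi\Z$ such that $(e^{i\varphi},e^{i\psi})$ is an eigenvalue pair of a representation $\pi_1(E_J)\to\SU(2)$.

\begin{theorem}[{Zentner~\cite[Theorem 7.1]{Zentner}}]
\label{thm:zentner}
If $J$ is non-trivial, then $P(J)$ contains an embedded circle that is homologically non-trivial in the annulus $[0,\pi]\times\mathbb{R}/2\pi\Z$.
\end{theorem}

Such a circle avoids the boundary of the annulus. To see this, note that a representation with small $\varphi$ sends all Wirtinger generators close to the identity. At the trivial representation, the Zariski tangent space of $\Hom(\pi_1(E_J),\SU(2))$ is $\Hom(\pi_1(E_J),\mathfrak{su}(2))$. It has dimension three, as does the manifold of abelian representations. So all nearby representations are abelian, and near $\varphi=0$ the set $P(J)$ is the arc $\psi=0$. An embedded circle cannot contain the endpoint of this arc. Multiplying by the non-trivial homomorphism to $\{\pm I\}$ gives the same conclusion at $\varphi=\pi$.

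\section{Knots with a hyperbolic piece}
\label{sec:hyperbolic}

We first record which eigenvalues are supplied by companions, and then analyse a hyperbolic root.

\subsection{Companions of non-zero winding number}

The construction in the next lemma is that of \cite[Proposition 2.8]{NZ}. We include the argument because we need to know exactly which points occur.

\begin{lemma}
\label{lem:winding}
Let $K$ be a satellite of $J$ of winding number $w\ge1$. If $(M^w,L)\in\Eig(J)\setminus\{\pm1\}^2$, then $(M,L^w)\in\Eig(K)$. In particular, if $K$ is linear, then so is $J$.
\end{lemma}

\begin{proof}
Let $W$ be the closure of $E_K\setminus E_J$. Then $H_1(W)$ has basis $\mu_K,\lambda_J$, and with suitable orientations $\mu_J=w\mu_K$ and $\lambda_K=w\lambda_J$. Take the diagonal representation of $\pi_1(W)$ whose first diagonal entry is $M$ on $\mu_K$ and $L$ on $\lambda_J$. Its eigenvalue pair on $\partial E_J$ is $(M^w,L)$, so it can be glued to a representation of $\pi_1(E_J)$. This proves the first claim. For the second, if $M^i(L^w)^j=c$, then $(M^w)^iL^{w^2j}=c^w$.
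\end{proof}

We say that $J$ \textbf{winds around a torus knot} if it is a non-trivial torus knot, or a satellite of one with non-zero winding number. Every non-trivial graph knot has this property, by induction on its construction from cables and connected sums.

\begin{lemma}
\label{lem:line}
Suppose $J$ winds around a torus knot. Then there are an integer $r$ with $|r|\ge6$, a sign $\delta\in\{\pm1\}$ and a finite set $F\subset[-2,2]$ containing $\pm2$, such that
\[
(M,\delta M^{-r})\in\Eig(J)\qquad\text{whenever}\qquad M+M^{-1}\notin F.
\]
\end{lemma}

\begin{proof}
The group of the $(p,q)$--torus knot, where $|p|,q\ge2$, is $\langle g,h\mid g^p=h^q\rangle$. A meridian is $\mu=g^mh^n$, where $qm+pn=1$, and the longitude is $g^p\mu^{-pq}$. For $z\in\C$, let
\[
\rho_z(g)=\begin{pmatrix}e^{\pi i/p}&1\\0&e^{-\pi i/p}\end{pmatrix},
\qquad
\rho_z(h)=\begin{pmatrix}e^{\pi i/q}&0\\z&e^{-\pi i/q}\end{pmatrix}.
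\]
Then $\rho_z(g)^p=\rho_z(h)^q=-I$, so $\rho_z$ is a representation. The function $\tr\rho_z(\mu)$ is affine in $z$, with leading coefficient
\[
\frac{\sin(m\pi/p)\sin(n\pi/q)}{\sin(\pi/p)\sin(\pi/q)}\neq0.
\]
It therefore takes every value, and $(M,-M^{-pq})$ is an eigenvalue pair of the torus knot for every $M$.

Now let $J$ be a satellite of this knot of winding number $w\ge1$, or the knot itself with $w=1$. By Lemma~\ref{lem:winding}, we may take $r=pqw^2$, $\delta=(-1)^w$ and $F=\{M+M^{-1}\mid M^{2w}=1\}$.
\end{proof}

\subsection{Filling the root}

Schilder~\cite[Theorem 1.10]{Schilder} relates a winding number zero satellite of a graph knot to Dehn fillings of the pattern. We use the same principle for several companions of arbitrary winding numbers, and combine it with Theorem~\ref{thm:gordon}.

\begin{proposition}
\label{pro:root}
Suppose the root of $K$ is hyperbolic and every immediate companion of $K$ winds around a torus knot. Then $K$ is not linear.
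\end{proposition}

\begin{proof}
Let $N$ be the root and $J_1,\dots,J_k$ be the immediate companions, where $k\ge0$. Write $T_i=\partial E_{J_i}$, $\mu_i=\mu_{J_i}$ and $\lambda_i=\lambda_{J_i}$. Let $r_i,\delta_i,F_i$ be given by Lemma~\ref{lem:line} for $J_i$.

The slopes $\lambda_i$ and $\lambda_i\mu_i^{r_i}$ on $T_i$ have distance $|r_i|\ge6$. We fill $T_1,\dots,T_k$ in turn. Before each filling, the manifold has at least two boundary tori, since $\partial E_K$ is never filled. By Theorem~\ref{thm:gordon}, we can choose at each step a slope $\gamma_i\in\{\lambda_i,\lambda_i\mu_i^{r_i}\}$ so that the result is again hyperbolic. This produces a hyperbolic manifold
\[
Y=N(\gamma_1,\dots,\gamma_k)\qquad\text{with}\qquad\partial Y=\partial E_K.
\]
The core of the $i$--th filling is homotopic to $\mu_i$. It need not be isotopic to a geodesic, and it may even be null-homotopic. Let
\[
\mathcal I=\{\,i\mid \gamma_i\neq\lambda_i\text{ and }\mu_i\neq1\text{ in }\pi_1(Y)\,\}.
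\]

Let $X_0$ be the curve from Theorem~\ref{thm:thurston}, and let $i\in\mathcal I$. We claim that the trace of $\mu_i$ is not identically equal on $X_0$ to any number in $[-2,2]$. Under the discrete and faithful representation, $\mu_i$ is loxodromic or parabolic. In the first case its trace there lies outside $[-2,2]$. In the second case $\mu_i$ is conjugate in $\pi_1(Y)$ to a non-trivial peripheral element, so its trace is non-constant. This proves the claim. Hence
\[
X_0'=\{\,\chi\in X_0\mid\chi(\mu_i)\notin F_i\text{ for all }i\in\mathcal I\,\}
\]
is the complement of a finite subset of $X_0$.

By \eqref{eq:homology}, there is a homomorphism $\varepsilon\colon\pi_1(N)\to\{\pm1\}$ with
\[
\varepsilon(\mu_K)=1,\qquad\varepsilon(\lambda_i)=\delta_i\ \text{ if }i\in\mathcal I,\qquad\varepsilon(\lambda_i)=1\ \text{ if }i\notin\mathcal I,
\]
and it satisfies $\varepsilon(\mu_i)=1$ for all $i$. Given $\chi\in X_0'$, choose a representation of $\pi_1(Y)$ with character $\chi$, pull it back to $\pi_1(N)$, and multiply it by $\varepsilon$. Call the result $\rho$. We show that $\rho$ extends over each $E_{J_i}$.
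\begin{enumerate}
\item Suppose $i\notin\mathcal I$. Then either $\gamma_i=\lambda_i$, or all of $\pi_1(T_i)$ is trivial in $\pi_1(Y)$. In both cases $\rho(\lambda_i)=I$. So $\rho$ extends by a representation that factors through $H_1(E_{J_i})$.
\item Suppose $i\in\mathcal I$. Then $\rho(\lambda_i\mu_i^{r_i})=\delta_iI$. So the eigenvalue pair of $\rho$ on $T_i$ is $(M,\delta_iM^{-r_i})$, where $M+M^{-1}=\chi(\mu_i)\notin F_i$. In particular $M\neq\pm1$. By Lemma~\ref{lem:line}, $\rho$ can be glued to a representation of $\pi_1(E_{J_i})$.
\end{enumerate}
These extensions are independent of one another. So for every $\chi\in X_0'$ there is a representation of $\pi_1(E_K)$ whose character on $\partial E_K$ is $\varepsilon\chi$.

Suppose $K$ is linear. Then infinitely many of these representations have an eigenvalue pair on one coset $\{M^mL^n=c\}$. For the corresponding characters, $\chi(\mu_K^m\lambda_K^n)=\pm(c+c^{-1})$. Since $X_0$ is an irreducible curve, the trace of $\mu_K^m\lambda_K^n$ is constant on $X_0$. This contradicts Theorem~\ref{thm:thurston}.
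\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:easy}, it suffices to show that a non-trivial linear knot $K$ satisfying the hypothesis is a graph knot. We use induction on the number of JSJ pieces.

Let $J$ be an immediate companion of $K$. If its winding number is zero, then $J$ is a graph knot by hypothesis. Otherwise $J$ is linear by Lemma~\ref{lem:winding}. Moreover, a companion of $J$ of winding number zero is also a companion of $K$ of winding number zero. So $J$ satisfies the hypothesis, and it is a graph knot by induction.

Hence all immediate companions of $K$ are graph knots, and so they wind around torus knots. By Proposition~\ref{pro:root}, the root of $K$ is not hyperbolic. Therefore $K$ is a graph knot.
\end{proof}

\section{Doubled knots}
\label{sec:doubles}

We now allow arbitrary companions, for one family of patterns. The aim is to find representations for which $M\to\infty$ and $L\to1$, although $L\neq1$.

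\subsection{The Borromean rings}

The group of the Borromean rings has the standard presentation
\[
G=\langle\,a,b,c\mid[a,x]=[b,y]=[c,z]=1\,\rangle,
\]
where $a,b,c$ are meridians and the corresponding longitudes are
\[
x=b^{-1}cbc^{-1},\qquad y=c^{-1}aca^{-1},\qquad z=a^{-1}bab^{-1}.
\]
The third ring bounds a plumbing of two annuli, each of which is encircled by one of the other rings. So the exterior of $K=D(J_1,n_1;J_2,n_2)$ is obtained by attaching $E_{J_1}$ and $E_{J_2}$ to the exterior of the rings. Up to inversion, $x$ and $a$ are identified with $\mu_{J_1}$ and $\lambda_{J_1}\mu_{J_1}^{n_1}$, and $y$ and $b$ with $\mu_{J_2}$ and $\lambda_{J_2}\mu_{J_2}^{n_2}$. The elements $c$ and $z$ are a meridian and a longitude of $K$. The choices of orientation play no role below.

In the next lemma, the same letters denote matrices. The condition $s_1l_1=s_2l_2$ is an algebraic form of the tangent rule for Borromean cone manifolds; see Mednykh~\cite{Mednykh}.

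\begin{lemma}
\label{lem:borromean}
Let $(a,x)$ and $(b,y)$ be commuting pairs in $\SL(2,\C)$ with eigenvalue pairs $(A_1,\xi_1)$ and $(A_2,\xi_2)$, where $A_i^4\neq1$ and $\xi_i^2\neq1$. Put
\[
\alpha_i=\frac{A_i+A_i^{-1}}{2},\qquad s_i=\frac{A_i-A_i^{-1}}{A_i+A_i^{-1}},\qquad l_i=\frac{\xi_i-1}{\xi_i+1}.
\]
Suppose that $s_1l_1=s_2l_2=\theta$ and $s_2^2\neq l_1^2$. Then, after the pairs are conjugated separately, there is $c\in\SL(2,\C)$ such that these matrices define a representation of $G$. Moreover, $u=\frac12\tr z$ and $\gamma=\frac12\tr c$ satisfy
\begin{equation}
\label{eq:traces}
u-1=2\alpha_1^2\alpha_2^2\,\theta^2\Big(1-\frac{s_2^2}{l_1^2}\Big)\neq0
\qquad\text{and}\qquad
1-\frac1{\gamma^2}=\frac{\theta^2(u+1)}{u-1}.
\end{equation}
\end{lemma}

\begin{proof}
The numbers $\alpha_i,s_i,l_i,\theta$ are all non-zero. Write $a=\alpha_1I+a_0$ and $b=\alpha_2I+b_0$. Then $a_0$ and $b_0$ are traceless, $a_0^2=(\alpha_1^2-1)I$ and $b_0^2=(\alpha_2^2-1)I$. As $a$ and $b$ are not scalar, we have
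\[
x=u_1I+v_1a_0,\qquad y=u_2I+v_2b_0,\qquad\text{where}\qquad
u_i=\frac{\xi_i+\xi_i^{-1}}2,\quad v_i=\frac{\xi_i-\xi_i^{-1}}{A_i-A_i^{-1}}\neq0.
\]
Substituting the definitions gives
\begin{equation}
\label{eq:uv}
u_i-1=\alpha_i\theta v_i\qquad\text{and}\qquad v_i(\alpha_i^2-1)=\alpha_i\theta(u_i+1).
\end{equation}

Conjugate the first pair so that $a$ is upper triangular with upper right entry $1$, and the second so that $b$ is lower triangular. The lower left entry of $b$ can be chosen freely, and $\zeta=\frac12\tr(a_0b_0)$ is a non-constant affine function of it. We choose it so that $\zeta=-\alpha_1\alpha_2\theta$. By \eqref{eq:uv},
\begin{align*}
\tfrac12\tr(bx)&=\alpha_2u_1+v_1\zeta=\alpha_2,\\
\tfrac12\tr(abx)&=\alpha_2\big(\alpha_1u_1+v_1(\alpha_1^2-1)\big)+(u_1+\alpha_1v_1)\zeta=\alpha_1\alpha_2(1+\theta).
\end{align*}
Exchanging the two pairs gives $\frac12\tr(ya)=\alpha_1$ and $\frac12\tr(yab)=\alpha_1\alpha_2(1+\theta)$. So the pairs $(ya,b)$ and $(a,bx)$ have the same triple of traces.

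Put $z=a^{-1}bab^{-1}$. Since $\frac12\tr(ab)=\alpha_1\alpha_2+\zeta$ and $\alpha_i^2-1=\alpha_i^2s_i^2$, Equation~\eqref{eq:fricke} gives
\[
u-1=2\big(\zeta^2-(\alpha_1^2-1)(\alpha_2^2-1)\big)=2\alpha_1^2\alpha_2^2(\theta^2-s_1^2s_2^2).
\]
With $s_1=\theta/l_1$, this is the first formula in \eqref{eq:traces}. Since $y$ commutes with $b$ and $x$ commutes with $a$, we have
\begin{equation}
\label{eq:z}
z=(ya)^{-1}b(ya)b^{-1}=a^{-1}(bx)a(bx)^{-1}.
\end{equation}
As $\tr z\neq2$, the pairs $(ya,b)$ and $(a,bx)$ are conjugate. So there is $c\in\SL(2,\C)$ with $c(ya)c^{-1}=a$ and $cbc^{-1}=bx$. These equations say that $x$ and $y$ are given by the words in the presentation, and \eqref{eq:z} shows that $c$ commutes with $z$. We therefore have a representation of $G$.

It remains to compute $\gamma$. The matrix $c$ is not scalar, because $x\neq I$. Hence we may write $c=\gamma I+c_0$ and $z=uI+vc_0$. Put $\zeta'=\frac12\tr(a_0c_0)$. Taking traces in $xc=b^{-1}cb$ and $az=bab^{-1}$ gives
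\[
u_1\gamma+v_1\zeta'=\gamma\qquad\text{and}\qquad\alpha_1u+v\zeta'=\alpha_1.
\]
The first equation and \eqref{eq:uv} give $\zeta'=-\alpha_1\gamma\theta$. The second then gives $u-1=\gamma\theta v$, and in particular $\gamma\neq0$. Finally, $\det z=1$ reads $u^2-1=v^2(\gamma^2-1)$. Eliminating $v$ gives the second formula in \eqref{eq:traces}.
\end{proof}

\subsection{An ideal point of slope zero}

For a knot $J$ and an integer $n$, consider the functions $\xi=M^{\pm1}$ and $A=(LM^n)^{\pm1}$ on $V(J)$, with any fixed choice of signs.

\begin{lemma}
\label{lem:branch}
If $J$ is non-trivial, then $V(J)$ has a component on which $A$ is non-constant and which contains a point with $A=1$ and $\xi\neq\pm1$.
\end{lemma}

\begin{proof}
View the circle from Theorem~\ref{thm:zentner} as a compact subset $\Gamma$ of $\Eig(J)$. On $\Gamma$ we have $M\neq\pm1$. So $M\colon\Gamma\to S^1$ has degree zero, whereas $L\colon\Gamma\to S^1$ has non-zero degree. Hence $A\colon\Gamma\to S^1$ is surjective.

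Choose points $p_j\in\Gamma$ such that the values $A(p_j)$ are distinct and tend to $1$. After passing to a subsequence, the points lie on one component of $V(J)$ and converge in $\Gamma$. This component and the limit point have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doubles}]
By \eqref{eq:easy} and Lemma~\ref{lem:winding}, it suffices to show that $K$ is not linear.

Let $(A_1,\xi_1)$ and $(A_2,\xi_2)$ be the functions on $V(J_1)$ and $V(J_2)$ giving the eigenvalues of $(a,x)$ and $(b,y)$. Choose a component of $V(J_1)$ and a point on it as in Lemma~\ref{lem:branch}. Do the same for $J_2$ if it is non-trivial. If $J_2$ is trivial, then $n_2\neq0$ because $K$ is non-trivial. In this case we take the component $L=1$ and the point $M=1$. Both $A_2$ and $\xi_2$ are non-constant on this component and equal to $1$ at this point.

Parametrise a local branch of each component at the chosen point. On the $i$--th branch, $s_il_i$ is holomorphic, vanishes at the centre and is not identically zero. So it equals $\tau_i^{k_i}$ for some local parameter $\tau_i$ and some $k_i\ge1$. Put $\tau_1=\tau^{k_2}$ and $\tau_2=\tau^{k_1}$. Then
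\[
s_1l_1=s_2l_2=\theta=\tau^{k_1k_2}.
\]
As $\tau\to0$, we have $\alpha_i\to1$ and $s_2\to0$, while $l_1$ has a finite non-zero limit.

For all small $\tau\neq0$, the two points lie in $\Eig(J_1)$ and $\Eig(J_2)$ and satisfy the hypotheses of Lemma~\ref{lem:borromean}. Choose representations of $\pi_1(E_{J_1})$ and $\pi_1(E_{J_2})$ with these eigenvalues and conjugate them as in that lemma. Together with the resulting representation of $G$, they define a representation of $\pi_1(E_K)$.

By the first formula in \eqref{eq:traces}, we have $u\neq1$, $u\to1$ and $(u-1)/\theta^2\to2$. The second formula then gives $\gamma^{-2}\to0$. So $\Eig(K)$ contains a sequence with
\[
|M|\to\infty,\qquad L\to1,\qquad L\neq1.
\]
Suppose a subsequence lies on a coset $\{M^iL^j=d\}$. The two limits force $i=0$ and $d=1$. Then $j\neq0$ and $L^j=1$, so $L=1$ eventually. This is a contradiction, and hence $K$ is not linear.
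\end{proof}

\section{Applications and remarks}

We apply Theorem~\ref{thm:fibred} to the detection problem, and then describe what is left of the conjecture.

\subsection{Slopes and Alexander polynomials of graph knots}

The $A$--polynomial of a graph knot $K$ is, up to a unit, a product of factors $LM^r\pm1$ with $r\in\Z$. Let $S(K)$ be the set of exponents $r$ that occur. It contains $0$. For a non-trivial torus knot, $S(T_{p,q})=\{0,pq\}$. By \cite[Theorems 1.1 and 1.2]{Schilder}, which build on the cabling formula of~\cite{NZ},
\begin{equation}
\label{eq:slopes}
S(K_1\#K_2)=S(K_1)+S(K_2)\qquad\text{and}\qquad S(C_{p,q})=\{pq\}\cup q^2S(C),
\end{equation}
where $C_{p,q}$ is the $(p,q)$--cable of a non-trivial graph knot $C$. The last union is disjoint, since $q^2$ does not divide $pq$.

Fix a construction of a non-trivial graph knot $K$ from non-trivial torus knots by cabling and connected sum. To each initial torus knot and each cabling associate a \textbf{node} $(p,q,w)$. Here $(p,q)$ is its type, and $w$ is the product of the winding numbers of the cablings applied to it afterwards. By \eqref{eq:slopes}, we have $pqw^2\in S(K)$ for each node. The satellite formula for the Alexander polynomial gives
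\[
\Delta_K(t)=\prod_{(p,q,w)}\frac{(t^{|p|qw}-1)(t^w-1)}{(t^{|p|w}-1)(t^{qw}-1)}.
\]
The polynomials $t^k-1$ are multiplicatively independent, so there are unique integers $e_k(K)$ with
\[
\frac{\Delta_K(t)}{t-1}=\prod_{k\ge1}(t^k-1)^{e_k(K)}.
\]
We use the same notation for the unknot. For non-trivial $K$, the product over the nodes shows:
\begin{equation}
\label{eq:node}
\text{if }e_k(K)\neq0,\text{ then }k\le|p|qw\text{ for some node }(p,q,w)\text{ of }K.
\end{equation}

\subsection{Algebraic knots}
\label{sec:algebraic}

A non-trivial algebraic knot $J$ is an iterated cable of the unknot. List its types $(p_1,q_1),\dots,(p_n,q_n)$ with the outermost first. They satisfy
\begin{equation}
\label{eq:algebraic}
p_n>q_n\ge2\qquad\text{and}\qquad p_i>q_i\,p_{i+1}q_{i+1}\quad\text{for }i<n;
\end{equation}
see~\cite{EN}. Put $w_i=q_1\cdots q_{i-1}$, and
\[
D_i=p_iw_i,\qquad N_i=p_iq_iw_i,\qquad r_i=p_iq_iw_i^2.
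\]
Then \eqref{eq:algebraic} gives
\[
r_1>\dots>r_n>0\qquad\text{and}\qquad N_1>D_1>N_2>\dots>N_n>D_n>w_{n+1}.
\]
We have $S(J)=\{0,r_1,\dots,r_n\}$. The formula for $\Delta_J$ telescopes, and shows that $e_k(J)=1$ if $k$ is one of the $N_i$, that $e_k(J)=-1$ if $k$ is one of the $D_i$ or $w_{n+1}$, and that $e_k(J)=0$ otherwise.

\begin{lemma}
\label{lem:algebraic}
Let $J$ be a non-trivial algebraic knot and $K$ be a graph knot. If $S(K)=S(J)$ and $\Delta_K=\Delta_J$, then $K=J$.
\end{lemma}

\begin{proof}
We use induction on $n$. The knot $K$ is non-trivial. Each of its nodes has $p>0$, because $S(K)$ has no negative element. Since $e_{N_1}(K)\neq0$, statement \eqref{eq:node} provides a node with
\[
pqw\ge N_1=r_1\ge pqw^2.
\]
Hence $w=1$ and $pq=r_1$.

Suppose the last step in the construction of $K$ is a connected sum. Then $r_1$ is a slope of one summand, and the other summand has a positive slope. By \eqref{eq:slopes}, $S(K)$ has an element greater than $r_1$, which is false. So $K$ is the $(p,q)$--cable of a possibly trivial graph knot $C$, and $pq=p_1q_1$. We have
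\begin{equation}
\label{eq:cable}
\frac{\Delta_K(t)}{t-1}=\frac{t^{pq}-1}{t^p-1}\prod_{k\ge1}(t^{qk}-1)^{e_k(C)}.
\end{equation}
Since $q$ does not divide $p$, it follows that $e_p(K)=-1$. So $p\in\{D_1,\dots,D_n,w_{n+1}\}$. In particular $p\le D_1=p_1$, and therefore $q\ge q_1$.

If $C$ is trivial, then $S(K)$ has two elements and $n=1$. Then $p\in\{p_1,q_1\}$ and $pq=p_1q_1$, so $K=J$.

If $C$ is non-trivial, then \eqref{eq:slopes} shows that $n\ge2$ and that the largest element of $S(C)$ is $r_2/q^2$. We have $e_{N_2}(K)=1$ and $N_2\neq pq$. So \eqref{eq:cable} gives $N_2=qk$ for some $k$ with $e_k(C)\neq0$. Applying \eqref{eq:node} to $C$ gives a node $(p',q',w')$ of $C$ with
\[
k\le p'q'w'\le p'q'(w')^2\le r_2/q^2.
\]
Hence $qN_2\le r_2=q_1N_2$. Together with $q\ge q_1$, this shows that $(p,q)=(p_1,q_1)$.

Now $J$ is the $(p_1,q_1)$--cable of a non-trivial algebraic knot $J'$. By \eqref{eq:slopes} and \eqref{eq:cable}, we have $S(C)=S(J')$ and $\Delta_C=\Delta_{J'}$. So $C=J'$ by induction, and $K=J$.
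\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detect}]
Suppose $K$ has the same $A$--polynomial and knot Floer homology as the graph knot $J$. Knot Floer homology determines the Alexander polynomial~\cite{OS1} and the genus~\cite{OS2}, and it detects whether a knot is fibred~\cite{Ghiggini,Ni}. Cables and connected sums of fibred knots are fibred. So $J$ is fibred, and hence so is $K$. As $\mm(A_K)=\mm(A_J)=0$, Theorem~\ref{thm:fibred} shows that $K$ is a graph knot.

Genus is additive under connected sum, and $g(C_{p,q})=q\,g(C)+\frac12(|p|-1)(q-1)$. By induction, there are only finitely many graph knots of each genus. This proves the first statement.

For the second, the unknot is detected by its genus. If $J$ is a non-trivial algebraic knot, then $K=J$ by Lemma~\ref{lem:algebraic}. Mirror images follow, since mirroring negates $S$ and preserves $\Delta$.
\end{proof}

\begin{example}
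The $A$--polynomial alone does not separate graph knots, and it does not even decide whether a graph knot is prime. By the formulas in~\cite{Schilder}, the connected sum $T_{15,2}\#T_{15,2}$ and the $(15,2)$--cable of $T_{5,3}$ both have $A$--polynomial
\[
(L-1)(LM^{30}+1)(LM^{60}-1).
\]
The algebraic knots $T_{15,7}$ and $T_{21,5}$ also share their $A$--polynomial. So Theorem~\ref{thm:detect} needs a second invariant.
\end{example}

\subsection{The remaining case}
\label{sec:remaining}

\begin{proposition}
Suppose there is a linear knot that is not a graph knot, and let $K$ be one with the fewest JSJ pieces. Then the root of $K$ is hyperbolic, and some immediate companion of $K$ has winding number zero and does not wind around a torus knot. Moreover, $K$ is not of the form $D(J_1,n_1;J_2,n_2)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:winding} and minimality, each companion of non-zero winding number is a graph knot. If the root were Seifert fibred, this would apply to all immediate companions, and $K$ would be a graph knot. So the root is hyperbolic. By Proposition~\ref{pro:root}, some immediate companion does not wind around a torus knot. This companion is not a graph knot, so its winding number is zero.

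Suppose $K=D(J_1,n_1;J_2,n_2)$. If $J_1$ or $J_2$ is non-trivial, then the proof of Theorem~\ref{thm:doubles}, with the two annuli interchanged if necessary, shows that $K$ is not linear. Otherwise $K$ is a two-bridge knot and has no companions. Both cases are contradictions.
\end{proof}

For such a companion we know of only one Dehn filling that it imitates, namely the one along its longitude. Theorem~\ref{thm:gordon} then gives no information, and the conjecture remains open in this case.

\begin{thebibliography}{99}

\bibitem{BS} J.~A. Baldwin and S.~Sivek. Torus knots, the $A$-polynomial, and $\SL(2,\C)$. arXiv:2405.19197.

\bibitem{Boyd} D.~W. Boyd. Kronecker's theorem and Lehmer's problem for polynomials in several variables. \emph{J. Number Theory} 13 (1981), 116--121.

\bibitem{BZ} S.~Boyer and X.~Zhang. Every nontrivial knot in $S^3$ has nontrivial $A$-polynomial. \emph{Proc. Amer. Math. Soc.} 133 (2005), 2813--2815.

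\bibitem{Budney} R.~Budney. JSJ-decompositions of knot and link complements in $S^3$. \emph{Enseign. Math.} 52 (2006), 319--359.

\bibitem{CCGLS} D.~Cooper, M.~Culler, H.~Gillet, D.~D. Long and P.~B. Shalen. Plane curves associated to character varieties of 3-manifolds. \emph{Invent. Math.} 118 (1994), 47--84.

\bibitem{CGLS} M.~Culler, C.~McA. Gordon, J.~Luecke and P.~B. Shalen. Dehn surgery on knots. \emph{Ann. of Math.} 125 (1987), 237--300.

\bibitem{CS} M.~Culler and P.~B. Shalen. Varieties of group representations and splittings of 3-manifolds. \emph{Ann. of Math.} 117 (1983), 109--146.

\bibitem{DG} N.~M. Dunfield and S.~Garoufalidis. Non-triviality of the $A$-polynomial for knots in $S^3$. \emph{Algebr. Geom. Topol.} 4 (2004), 1145--1153.

\bibitem{EN} D.~Eisenbud and W.~Neumann. \emph{Three-dimensional link theory and invariants of plane curve singularities}. Ann. of Math. Studies 110, Princeton University Press, 1985.

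\bibitem{Ghiggini} P.~Ghiggini. Knot Floer homology detects genus-one fibred knots. \emph{Amer. J. Math.} 130 (2008), 1151--1169.

\bibitem{Gordon} C.~McA. Gordon. Boundary slopes of punctured tori in 3-manifolds. \emph{Trans. Amer. Math. Soc.} 350 (1998), 1713--1790.

\bibitem{GW} C.~McA. Gordon and Y.-Q. Wu. Annular Dehn fillings. \emph{Comment. Math. Helv.} 75 (2000), 430--456.

\bibitem{Mednykh} A.~D. Mednykh. On hyperbolic and spherical volumes for knot and link cone-manifolds. In \emph{Kleinian groups and hyperbolic 3-manifolds}, London Math. Soc. Lecture Note Ser. 299, Cambridge University Press, 2003.

\bibitem{Ni} Y.~Ni. Knot Floer homology detects fibred knots. \emph{Invent. Math.} 170 (2007), 577--608.

\bibitem{NZ} Y.~Ni and X.~Zhang. Detection of knots and a cabling formula for $A$-polynomials. \emph{Algebr. Geom. Topol.} 17 (2017), 65--109.

\bibitem{OS1} P.~Ozsv\'ath and Z.~Szab\'o. Holomorphic disks and knot invariants. \emph{Adv. Math.} 186 (2004), 58--116.

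\bibitem{OS2} P.~Ozsv\'ath and Z.~Szab\'o. Holomorphic disks and genus bounds. \emph{Geom. Topol.} 8 (2004), 311--334.

\bibitem{Schilder} M.~Schilder. The $A$-polynomial and knot volume. arXiv:2104.01251.

\bibitem{Smyth} C.~J. Smyth. A Kronecker-type theorem for complex polynomials in several variables. \emph{Canad. Math. Bull.} 24 (1981), 447--452.

\bibitem{Zentner} R.~Zentner. Integer homology 3-spheres admit irreducible representations in $\SL(2,\C)$. \emph{Duke Math. J.} 167 (2018), 1643--1712.

\end{thebibliography}

\end{document}
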